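\documentclass[11pt]{amsart}
\usepackage[centering,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}

\newcommand{\fw}{\mathfrak w}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Red}{\operatorname{Red}}

\begin{document}

\title[Whittaker functions and smooth points]{Whittaker functions, Demazure characters and smooth points of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine exactly when the formula of Lee, Lenart and Liu for a Demazure coefficient of an Iwahori--Whittaker function is valid. For every root system, it holds for a pair $x\le w$ if and only if the opposite Schubert variety of $x$ is smooth at $w$ both in the flag variety and in its Langlands dual. We also give formulas for arbitrary pairs, and for Demazure characters as well as atoms. The main step is to show that, at such a smooth point, some reduced word of $w$ contains only one reduced subword for $x$. In types $A$, $D$, $E$ this proves the good word conjecture of Bump--Nakasuji for pairs with trivial Kazhdan--Lusztig polynomial, and their conjecture that the corresponding Bruhat intervals are stable under a reflection.
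\end{abstract}

\maketitle

\section{Introduction}

By the Casselman--Shalika formula, a spherical Whittaker function is a deformed Weyl denominator times an irreducible character of the dual group. For Iwahori--Whittaker functions one looks for an expansion in Demazure characters instead. This paper concerns the coefficients of that expansion.

Let $\Phi$ be the root system of a complex simple Lie algebra, with weight lattice $P$ and Weyl group $W$, and let $v$ be a variable. A simple reflection $s=s_\alpha$ defines three operators on $\mathbb Z[v][P]$:
\[
\partial_s=\frac{1-e^{-\alpha}s}{1-e^{-\alpha}},\qquad D_s=\partial_s-1,\qquad \cT_s=(1-ve^{-\alpha})\partial_s-1 .
\]
Each family satisfies the braid relations, so we have operators $\partial_w$, $D_w$, $\cT_w$ for $w\in W$. Applied to $e^\lambda$ with $\lambda$ dominant, they give the Demazure characters, the Demazure atoms and, by \cite{BBL}, the Iwahori--Whittaker functions. Lee, Lenart and Liu \cite{LLL} asked for the coefficients $c_{w,x},C_{w,x}\in\mathbb Z[v][P]$ defined by
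\[
\cT_w=\sum_{x\le w}c_{w,x}D_x=\sum_{x\le w}C_{w,x}\partial_x .
\]

To state their answer and ours, put
\[
\cM_s=(1-ve^{-\alpha})s,\qquad \cU_s=\cT_s-\cM_s=(1-v)D_s-s .
\]
For a reduced word $\fw=s_1\cdots s_n$ of $w$, let $\Red(\fw,x)$ be the set of all $J\subset\{1,\dots,n\}$ such that the letters in the positions $J$ form a reduced word of $x$. For such $J$ let
\[
E_J=O_1\cdots O_n(1),\qquad O_i=\begin{cases}\cM_{s_i}&\text{if } i\in J,\\ \cT_{s_i}&\text{if } i\notin J,\end{cases}
\]
and define $F_J$ in the same way with $\cU$ in place of $\cT$. The main theorem of \cite{LLL} gives $c_{w,x}=E_J$ when $\fw$ satisfies one of two conditions, called (A) and (B), which come from good words and from the shellability of the Bruhat order. That paper notes a connection with smoothness, and reports from computer experiments that the formula fails without the conditions. It leaves open which pairs $x\le w$ admit such a word.

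Let $G\supset B\supset T$ be a complex simple group with root system $\Phi$, a Borel subgroup and a maximal torus, and let $X^x=\overline{B^-xB/B}$ be the opposite Schubert variety. We call a pair $x\le w$ \emph{smooth} if $X^x$ is smooth at $wB$, and \emph{doubly smooth} if this also holds for the Langlands dual group. The two notions agree in types $A$, $D$, $E$. Our main result is the following.

\begin{theorem}\label{main}
For any $\Phi$ and any $x\le w$ in $W$, the following are equivalent.
\begin{enumerate}
\item[(a)] The pair $(x,w)$ is doubly smooth.
\item[(b)] Some reduced word $\fw$ of $w$ has $\#\Red(\fw,x)=1$.
\item[(c)] Some reduced word $\fw$ of $w$ satisfies Condition {\rm(A)} or {\rm(B)}.
\item[(d)] $c_{w,x}=E_J$ for some reduced word $\fw$ of $w$ and some $J\in\Red(\fw,x)$.
\item[(e)] $C_{w,x}=F_J$ for some reduced word $\fw$ of $w$ and some $J\in\Red(\fw,x)$.
\end{enumerate}
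The words which occur in {\rm(b)--(e)} are the same.
\end{theorem}

Thus the formula of \cite{LLL} holds for all doubly smooth pairs and for no others, and it has a companion which computes the coefficient of a Demazure character directly. A suitable word is found by a greedy procedure (Corollary~\ref{greedy}). For an arbitrary pair, both coefficients are sums of similar expressions, one for each reduced subword (Proposition~\ref{all}). That statement follows by iterating a recursion of the kind used in \cite{LLL}. The substance of Theorem~\ref{main} is the implication (a)$\Rightarrow$(b).

This implication has an application to two conjectures of Bump and Nakasuji \cite{BN}, made in their study of Casselman's basis. For simply-laced $\Phi$, we show in Section~\ref{sec-BN} that a good word exists whenever the relevant Kazhdan--Lusztig polynomial equals $1$, and that a nontrivial Bruhat interval with Kazhdan--Lusztig polynomial $1$ is stable under a reflection. The good word conjecture is also stated in \cite{BN} under a weaker numerical hypothesis, which admits some singular pairs. We do not decide it for those pairs; see Example~\ref{D4}.

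Several recent papers are related to ours. Words as in (b) are called \emph{almost magic} by Elek \cite{El}, who shows that the corresponding Kazhdan--Lusztig variety is an affine space, so (b)$\Rightarrow$(a) is known. For the symmetric group, the equivalence of (a) and (b) appears in the preprint \cite{PB}. As there, we build the word by removing one descent at a time. Our proof that a suitable descent exists covers all types and uses no computer. The factorization of the entries of Casselman's transition matrix, which motivated good words, was proved in \cite{AMSS} by means of motivic Chern classes, and \cite{MS} expresses $\cT_we^\lambda$ through the same classes. Simultaneous smoothness of entire Schubert varieties in types $B$ and $C$ is characterized in \cite[Proposition~3.2]{Sk}.

\section{Notation and background}

We write $e$ and $w_\circ$ for the identity and the longest element of $W$, and $(\ ,\ )$ for an invariant inner product. For $y\in W$ let
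\[
I(y)=\{a\in\Phi^+\mid y^{-1}a<0\},\qquad N(y)=\Phi^+\setminus I(y).
\]
A positive root $a$ lies in $I(y)$ if and only if $s_ay<y$. Both sets are closed under sums which are roots. For $x\le y$ let
\[
S(x,y)=\{a\in I(y)\mid s_ay\ge x\},\qquad K(x,y)=I(y)\setminus S(x,y).
\]
(In \cite{BN,LLL} the reflections act on the right. This does not affect $\#S(x,y)$.)

A reduced word $s_1\cdots s_n$ of $y$, with $s_j=s_{\alpha_j}$, lists $I(y)$ as $b_j=s_1\cdots s_{j-1}\alpha_j$. We write $b_1\prec\dots\prec b_n$. The initial segments of this order are the sets $I(s_1\cdots s_j)$, which gives:
\begin{align}
&\text{if $a,b\in I(y)$ and $a+b\in\Phi$, then $a+b$ lies between $a$ and $b$;}\label{o1}\\
&\text{if $a\in\Phi^+$, $b\in N(y)$ and $a+b\in I(y)$, then $a\in I(y)$ and $a\prec a+b$.}\label{o2}
\end{align}
Deleting the letters in positions $j_1<\dots<j_m$ leaves a word for $s_{b_{j_1}}\cdots s_{b_{j_m}}y$.

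Let $\Psi\subset\Phi$ be a root subsystem, with positive roots $\Psi\cap\Phi^+$, Weyl group $W_\Psi$ and Bruhat order $\le_\Psi$. Each $y\in W$ factors uniquely as $y=zg$ with $z\in W_\Psi$ and $I(g)\cap\Psi=\emptyset$. The inversion set of $z$ in $\Psi$ is $I(y)\cap\Psi$, and $z$ is called the \emph{pattern} of $y$; compare \cite{BB}. Looking at one reflection at a time, we see that
\begin{equation}\label{pat}
z_1\le_\Psi z_2\ \Longrightarrow\ z_1g\le z_2g .
\end{equation}
Positive roots with pairwise nonpositive inner products are the simple roots of a subsystem. As Dynkin diagrams have no cycles,
\begin{equation}\label{tri}
\text{no three positive roots have pairwise negative inner products.}
\end{equation}

Now fix $x\le w$ and a reduced word $\fw$ of $w$. A maximal chain of $[x,w]$, read downwards, deletes letters of $\fw$ one at a time and ends at a reduced subword for $x$. By \cite{BW}, exactly one chain deletes in increasing order of position and exactly one in decreasing order. Let $\Lambda^+$ and $\Lambda^-$ be the sets of positions they delete, and let $\Lambda=\{j\mid b_j\in S(x,w)\}$. The conditions of \cite{LLL} are
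\[
\text{(A)}\quad \Lambda=\Lambda^-,\qquad\qquad\text{(B)}\quad\Lambda^+=\Lambda^- .
\]
Muthiah and Pusk\'as proved their equivalence in the appendix to \cite{LLL}. The word $\fw$ is \emph{good} for $x$ in the sense of \cite{BN} if deleting the positions $\Lambda$ leaves a word for $x$. Condition (A) implies this.

\begin{theorem}[{\cite[Theorem~5.5]{LLL}}]\label{LLL}
If $\fw$ satisfies {\rm(A)} or {\rm(B)} and $J$ is the complement of $\Lambda^-$, then $c_{w,x}=E_J$.
\end{theorem}

The expression $E_J$ is the one obtained in the proof in \cite{LLL}. In the statement there, the reflections contained in the factors $\cM_{s_i}$ have been moved to the right.

\section{Recursion along a reduced word}

Let $J\in\Red(\fw,x)$. Call a position $i\notin J$ \emph{active} if $s_i$ is a left descent of the ordered product $\prod_{j\in J,\,j>i}s_j$. Let $\widehat E_J$ and $\widehat F_J$ be obtained from $E_J$ and $F_J$ by interchanging $\cT$ and $\cU$ at the active positions.

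\begin{prop}\label{all}
For all $x\le w$ and every reduced word $\fw$ of $w$,
\[
c_{w,x}=\sum_{J\in\Red(\fw,x)}\widehat E_J,\qquad C_{w,x}=\sum_{J\in\Red(\fw,x)}\widehat F_J .
\]
\end{prop}

\begin{proof}
From $\partial_s(fh)=\partial_s(f)h+s(f)D_s(h)$ we get
\[
\cT_s(fh)=\cT_s(f)\,h+\cM_s(f)\,D_s(h)=\cU_s(f)\,h+\cM_s(f)\,\partial_s(h).
\]
Let $sw>w$, and apply $\cT_s$ to the two expansions of $\cT_w$. Since $D_s^2=-D_s$ and $\partial_s^2=\partial_s$, we find
\[
\begin{array}{lll}
c_{sw,x}=\cT_s(c_{w,x}), & C_{sw,x}=\cU_s(C_{w,x}) & \text{if } sx>x,\\[2pt]
c_{sw,x}=\cU_s(c_{w,x})+\cM_s(c_{w,sx}),\quad & C_{sw,x}=\cT_s(C_{w,x})+\cM_s(C_{w,sx})\quad & \text{if } sx<x,
\end{array}
\]
where $c_{w,x}=C_{w,x}=0$ for $x\not\le w$. (The first column is \cite[Proposition~3.4]{LLL}.) The two sums satisfy the same recursions, as one sees by separating the subwords which use the first letter from those which do not. For $w=e$ there is nothing to prove.
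\end{proof}

Following \cite{El}, we call $\fw$ \emph{almost magic} for $x$ if $\#\Red(\fw,x)=1$.

\begin{prop}\label{single}
Let $J\in\Red(\fw,x)$. Each of the equalities $c_{w,x}=E_J$ and $C_{w,x}=F_J$ holds if and only if $\fw$ is almost magic for $x$.
\end{prop}

\begin{proof}
If $i$ is active for $J$, the exchange property produces a reduced subword for $x$ which uses position $i$. So an almost magic word has no active position, and both equalities follow from Proposition~\ref{all}.

Conversely, set $v=1$. Then $\cM_s=(1-e^{-\alpha})s$, $\cT_s=-e^{-\alpha}s$ and $\cU_s=-s$. Hence each of $E_J$, $F_J$, $\widehat E_J$, $\widehat F_J$ takes the form $(-1)^{\ell(w)-\ell(x)}e^\mu\prod_{j\in J}(1-e^{-b_j})$ for some $\mu\in P$. Expand the exponentials as power series and compare the terms of degree $\ell(x)$. Either equality gives
\[
\sum_{J'\in\Red(\fw,x)}\ \prod_{j\in J'}b_j=\prod_{j\in J}b_j .
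\]
Every summand is positive on the open dominant chamber, so there is only one.
\end{proof}

Let $x\le w$. We call a left descent $s$ of $w$ \emph{free} if $sx>x$ or $x\not\le sw$. Free right descents are defined symmetrically, and the next lemma has a right-handed version. We use the lifting property \cite{D}: if $y_1<sy_1$ and $y_2<sy_2$, then the relations $y_1\le y_2$, $y_1\le sy_2$ and $sy_1\le sy_2$ are equivalent.

\begin{lemma}\label{free}
Let $x\le w$, $sw<w$, and $x_1=\min(x,sx)$, so that $x_1\le sw$.
\begin{enumerate}
\item[(i)] If $sx>x$, then $s[x,w]=[x,w]$.
\item[(ii)] If $x\not\le sw$, then $sy<y$ for all $y\in[x,w]$, and $s[x,w]=[sx,sw]$.
\item[(iii)] A reduced word $s\fw'$ of $w$ is almost magic for $x$ if and only if $s$ is free and $\fw'$ is almost magic for $x_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the lifting property. For (ii), an element $y\le w$ with $sy>y$ satisfies $y\le sw$, so it is not above $x$. This proves the first assertion, and lifting gives $s[x,w]\subset[sx,sw]$. If $y\in[sx,sw]$ had $sy<y$, we would get $x\le y\le sw$. So $sy>y$, and $x\le sy\le w$. For (iii), the number $\#\Red(s\fw',x)$ equals $\#\Red(\fw',x)$ if $sx>x$, and $\#\Red(\fw',x)+\#\Red(\fw',sx)$ if $sx<x$. In the second case the last summand is positive.
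\end{proof}

\section{Almost magic words and smoothness}

\subsection{Almost magic words}
Given an almost magic word of $w$ for $x$, an \emph{increasing product} is an element $s_{a_1}\cdots s_{a_m}$ with $a_1\prec\dots\prec a_m$ in $S(x,w)$.

\begin{lemma}\label{magic}
Let $\Red(\fw,x)=\{J\}$. Then $K(x,w)=\{b_j\mid j\in J\}$, and $uw\in[x,w]$ for every increasing product $u$.
\end{lemma}

\begin{proof}
Deleting any set of positions outside $J$ gives an element of $[x,w]$. This follows by induction on $\ell(w)$ from Lemma~\ref{free}, using (i) if $1\notin J$ and (ii) if $1\in J$. On the other hand, if $s_{b_j}w\ge x$, then the word with position $j$ deleted contains a reduced word of $s_{b_j}w$, hence one of $x$. So $j\notin J$.
\end{proof}

We will treat the types $B_n$, $C_n$, $F_4$ by unfolding; see \cite[\S11]{St} for the standard facts. Let $\widetilde\Phi$ be of type $D_{n+1}$, $A_{2n-1}$, $E_6$ respectively, with Weyl group $\widetilde W$ and diagram involution $\sigma$. The projection $a\mapsto\bar a=(a+\sigma a)/2$ maps $\widetilde\Phi$ onto $\Phi$, respects positive and simple roots, and has the $\sigma$-orbits as fibers. The long roots of $\Phi$ are the fixed roots, and each other fiber consists of two orthogonal roots. We have $W=\widetilde W^\sigma$, each reflection of $W$ being the product of the reflections in a fiber. This substitution unfolds a reduced word in $W$ to a reduced word in $\widetilde W$. In the list $b_1,\dots,b_n$ it replaces each root by its fiber. For simply-laced $\Phi$ we put $\widetilde\Phi=\Phi$ and $\sigma=1$.

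\begin{lemma}\label{unfold}
The unfolding of an almost magic word of $w$ for $x$ is almost magic for $x$ in $\widetilde W$. In this case the sets $S(x,w)$ and $K(x,w)$ in $\widetilde\Phi$ are the preimages of those in $\Phi$.
\end{lemma}

\begin{proof}
Read a reduced word $\fw$ of $w$ from the left, and select a letter whenever it is a left descent of the part of $x$ not yet spelled. By the lifting property, this greedy procedure spells all of $x$ if and only if $x\le w$. It then gives the element of $\Red(\fw,x)$ whose indicator vector is lexicographically largest when read from the left. There is a similar procedure from the right.

We claim that $\fw$ is almost magic if both procedures give the same set $J$. If $1\notin J$, then no element of $\Red(\fw,x)$ contains $1$, by maximality from the left. If $1\in J$, then the procedure from the right has not finished after reading $s_n,\dots,s_2$. So $x\not\le s_1w$, and every element of $\Red(\fw,x)$ contains $1$. In both cases, dropping the first position identifies $\Red(\fw,x)$ with $\Red(s_2\cdots s_n,\min(x,s_1x))$ and preserves the two lexicographic orders. The claim follows by induction.

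A simple reflection of $W$ is a descent of an element of $W$ if and only if one, equivalently each, of its commuting factors is a descent in $\widetilde W$. Hence both procedures commute with unfolding, which proves the first assertion. The second follows from Lemma~\ref{magic}.
\end{proof}

\subsection{Smoothness}
Kumar's criterion \cite[Theorem~5.5(b)]{Ku}, combined with Billey's formula \cite{Bi} (see \cite[Chapter~7]{BL}), states that $(x,w)$ is smooth if and only if
\begin{equation}\label{kumar}
\xi^x(w):=\sum_{J\in\Red(\fw,x)}\ \prod_{j\in J}b_j\quad\text{equals}\quad\prod_{b\in K(x,w)}b .
\end{equation}
The sum does not depend on the reduced word $\fw$.

\begin{lemma}\label{inherit}
A pair which has an almost magic word is doubly smooth. If $(x,w)$ is doubly smooth, then so are $(x,y)$ for $y\in[x,w]$, the pair $(x^{-1},w^{-1})$, and $(\min(x,sx),sw)$ for a free left descent $s$.
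\end{lemma}

\begin{proof}
Each argument applies to both dual groups. The first assertion follows from \eqref{kumar} and Lemma~\ref{magic}. The singular locus of $X^x$ is closed and $B^-$-stable, so if it contains $yB$ then it contains $wB$. The pair $(x,w)$ is smooth exactly when $\overline{B^-xB}\subset G$ is smooth along $wT$, and the transpose anti-automorphism of $G$ exchanges $B$ with $B^-$ and induces inversion on $W$. In the last assertion, only the case $x\not\le sw$ remains. Let $s=s_\alpha$. By Lemma~\ref{free}(ii) we have $K(x,w)=\{\alpha\}\cup sK(sx,sw)$, and a word starting with $s$ shows that $\xi^x(w)=\alpha\cdot s(\xi^{sx}(sw))$. Now use \eqref{kumar}.
\end{proof}

\begin{lemma}\label{rank2}
Let $(u,z)$ be a doubly smooth pair for a root system of rank two. Then $u=e$, or $\ell(z)-\ell(u)\le1$, or $u$ is obtained by removing the first and last letters of a reduced word of $z$. In each case $z$ has an almost magic word for $u$.
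\end{lemma}

\begin{proof}
Let $2m$ be the order of the Weyl group. If none of the three cases holds, then $[u,z]$ contains an element $y=s_1\cdots s_n$ with $3\le n\le m-1$ and $u=s_1\cdots s_{n-2}$. By Lemma~\ref{inherit}, $(u,y)$ is doubly smooth. The reduced subwords for $u$ are those which omit two adjacent letters. Since $\det(b_i,b_{i+1})$ does not depend on $i$, Cramer's rule shows by induction on $n$ that
\[
\frac{\xi^u(y)}{b_1\cdots b_n}=\sum_{i=1}^{n-1}\frac1{b_ib_{i+1}}=\frac{c}{b_1b_n},\qquad
c=\frac{\det(b_1,b_n)}{\det(b_1,b_2)}=\frac{|b_n|}{|b_2|}\cdot\frac{\sin((n-1)\pi/m)}{\sin(\pi/m)} .
\]
By \eqref{kumar} we have $c=1$, and likewise for the dual root system. Duality inverts $|b_n|/|b_2|$, and the quotient of sines exceeds $1$. This is a contradiction.

In the first two cases every reduced word of $z$ is almost magic. In the third case with $u\ne e$, the unique reduced word of $u$ can use neither end of the given word of $z$, so that word is almost magic.
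\end{proof}

Let $x\le y$. For distinct $a,b\in S(x,y)$, we say that there is an \emph{arrow} $a\to b$ at $y$ if
\[
s_bs_ay\not\ge x .
\]
By Lemma~\ref{magic}, for every almost magic word of $y$ we have
\begin{equation}\label{order}
a\to b\ \Longrightarrow\ a\prec b .
\end{equation}

\begin{lemma}\label{arrow}
Assume that $\Phi$ is not of type $G_2$ and that $(x,y)$ is doubly smooth. Let $a\ne b$ lie in $S(x,y)$.
\begin{enumerate}
\item[(i)] If $a\to b$, then $(a,b)<0$, $a+b\in K(x,y)$, and $s_as_by\ge x$, that is, $b\not\to a$.
\item[(ii)] If $\Phi$ is simply laced and $a+b\in K(x,y)$, then $a\to b$ or $b\to a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We restrict to a fixed locus, as in \cite{BB}. Let $\Psi$ be the set of roots in the plane of $a$ and $b$, and write $y=zg$ with pattern $z$. Let $T'\subset T$ be the identity component of the common kernel of $\Psi$, and let $L$ be its centralizer. The orbit $LgB/B$ is a connected component of $(G/B)^{T'}$. It is isomorphic to the flag variety of $L$, with $ugB$ corresponding to $u\in W_\Psi$. Its intersection with $X^x$ is closed and stable under $B^-\cap L$, so it is the union of the opposite Schubert varieties of those $u$ with $ug\ge x$. The fixed locus of a torus on a smooth variety is smooth \cite{Iv}. Hence this union is smooth at $z$, and only one of its irreducible components contains $z$. Therefore
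\[
\{u\le_\Psi z\mid ug\ge x\}=[u_0,z]
\]
for a smooth pair $(u_0,z)$ in $W_\Psi$. The same argument for the dual group shows that $(u_0,z)$ is doubly smooth.

If $u_0=e$, then all of $W_\Psi y$ lies above $x$, and neither hypothesis in (i) or (ii) holds. So let $u_0\neq e$. As $S(x,y)\cap\Psi$ has at least two elements, we are in the third case of Lemma~\ref{rank2}, with a word of length $n\ge3$. By Lemma~\ref{magic} we have $S(x,y)\cap\Psi=\{b_1,b_n\}=\{a,b\}$ and $s_{b_1}s_{b_n}z=u_0$. If $\Psi=B_2$ and $n=3$, then $b_1\perp b_3$ and there is no arrow. Otherwise $z$ is the longest element of $A_2$ or $B_2$, and $b_1,b_n$ are the simple roots of $\Psi$. Then $s_{b_n}s_{b_1}z$ is the other element of length $\ell(u_0)$, so $b_1\to b_n$ is the only arrow. Both assertions follow.
\end{proof}

\section{Main result}

\subsection{Lemmas on simply-laced root systems}
In this subsection $\Phi$ is simply laced and $(a,a)=2$ for all roots $a$.

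\begin{lemma}\label{sum}
If $a,b\in I(y)$ and $a+b\in S(x,y)$, then the whole coset $\langle s_a,s_b\rangle y$ lies above $x$. In particular $a,b\in S(x,y)$.
\end{lemma}

\begin{proof}
The pattern of $y$ in $\langle s_a,s_b\rangle$ is the longest element $s_{a+b}$. Apply \eqref{pat}.
\end{proof}

A \emph{star decomposition} of $c\in I(y)$, relative to $y$, is an expression
\[
c=b+\zeta_1+\dots+\zeta_k\qquad(k\ge0)
\]
with $b\in I(y)$ and pairwise orthogonal $\zeta_i\in N(y)$ such that $(b,\zeta_i)=-1$. Here $(b,c)=2-k$, so $k\le3$. By \eqref{o2}, every partial sum $c'=b+\sum_{i\in A}\zeta_i$ lies in $I(y)$, and $b\preceq c'\preceq c$ for any reduced word of $y$.

\begin{lemma}\label{star}
If $c\in I(y)$ is not a sum of two elements of $I(y)$, then it has a star decomposition in which $b$ is a simple root.
\end{lemma}

\begin{proof}
Among all expressions $c=b+\zeta_1+\dots+\zeta_k$ with $b\in I(y)$ and $\zeta_i\in N(y)$, take one with $b$ of least height, and then with $k$ least. Then $(\zeta_i,\zeta_j)\ge0$, since otherwise $\zeta_i+\zeta_j\in N(y)$. So $(c-b,\zeta_i)\ge2$. As $(c,\zeta_i)\le1$ and $(b,\zeta_i)\ge-1$, equality holds throughout, and we have a star decomposition.

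Suppose that $b=b'+b''$ is a sum of two positive roots. They are not both in $N(y)$, so by minimality both are in $I(y)$. Each $\zeta_i$ has inner product $-1$ with one of them and $0$ with the other. Distributing the $\zeta_i$ accordingly, we write $c=c'+c''$ with positive roots $c'=b'+\cdots$ and $c''=b''+\cdots$. One of these, say $c''$, lies in $N(y)$. Then $c-b'$ is a sum of elements of $N(y)$, against the choice of $b$.
\end{proof}

\begin{lemma}\label{meet}
Let $(x,y)$ be smooth, and let $b+\zeta_1+\dots+\zeta_k$ be a star decomposition relative to $y$. Let $\{1,\dots,k\}=A_1\sqcup A_2$ and $c_j=b+\sum_{i\in A_j}\zeta_i$. If $c_1,c_2\in S(x,y)$, then $b\in S(x,y)$.
\end{lemma}

\begin{proof}
We may assume that $A_1$ and $A_2$ are nonempty. By Lemma~\ref{arrow}(i), one of $s_{c_1}s_{c_2}y$ and $s_{c_2}s_{c_1}y$ lies above $x$. It suffices to show that both lie below $s_by$.

The roots $b,\zeta_1,\dots,\zeta_k$ are the simple roots of a subsystem of type $A_3$ or $D_4$. The inversions of the pattern $z$ of $y$ are all its positive roots except the $\zeta_i$. Put $p_j=\prod_{i\in A_j}s_{\zeta_i}$ and $p=p_1p_2$, so that $s_{c_j}=p_js_bp_j$. If $k=2$, then $z=s_bps_b=s_{c_1}s_{c_2}$, and both elements have pattern $e$. If $k=3$, then $z=s_bps_bps_b=s_{c_1+c_2}$, and the two patterns are $s_{c_1}$ and $s_{c_2}$. These are subwords of the reduced word $ps_bps_b$ of $s_bz$. Now apply \eqref{pat}.
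\end{proof}

\begin{lemma}\label{transport}
Let $(x,y)$ be smooth and $a\to b$ at $y$. If $c=b+\sum\zeta_i$ is a star decomposition relative to $y$ with all $\zeta_i\perp a$, then $a+c\in K(x,y)$.
\end{lemma}

\begin{proof}
Note that $(a,c)=(a,b)=-1$. Let $y_1=s_ay$. Then $a+c=b+a+\sum\zeta_i$ is a star decomposition relative to $y_1$. Since $s_{a+b}y_1=s_as_by\ge x$, we have $a+b\in S(x,y_1)$. If $a+c\in S(x,y)$, then $c\in S(x,y_1)$ by Lemma~\ref{sum}. Lemma~\ref{meet} then gives $s_by_1\ge x$, contrary to $a\to b$.
\end{proof}

\begin{lemma}\label{before}
Fix an almost magic word of $y$ for $x$. If $a\to b$ at $y$, $\epsilon\in I(y)$ and $c=b+\epsilon\in S(x,y)$, then $a\prec c$.
\end{lemma}

\begin{proof}
We have $a\ne c$, since $(a,b)=-1$ and $(c,b)=1$. Suppose that $c\prec a$. By \eqref{o1} and \eqref{order}, we get $\epsilon\prec c\prec a\prec b$. Let $y_1=s_ay$. Then $b\in I(y_1)$, and $s_cy_1\ge x$ by Lemma~\ref{magic}. If $\epsilon\in I(y_1)$, then Lemma~\ref{sum} gives $s_by_1\ge x$, which is false. So $y^{-1}s_a\epsilon>0$, and in particular $(a,\epsilon)\neq0$. By \eqref{tri} we have $(a,\epsilon)=1$.

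Thus $\delta=a-\epsilon$ is a root with $y^{-1}\delta<0$. If $\delta<0$, then $-\delta\in N(y)$ and \eqref{o2} gives $a\prec\epsilon$, which is false. Hence $\delta\in I(y)$. Then $\delta\in S(x,y)$ by Lemma~\ref{sum}, and $a\prec\delta$ by \eqref{o1}. The roots $\delta,\epsilon,b$ are the simple roots of a subsystem of type $A_3$, with $\delta\perp b$. The pattern of $y$ is its longest element, which equals $s_cs_as_bs_\delta=s_cs_as_\delta s_b$. This is an increasing product. By Lemma~\ref{magic} and \eqref{pat}, the whole coset of $y$ lies above $x$, contrary to $a\to b$.
\end{proof}

\subsection{Existence of the word}
We return to an arbitrary $\Phi$.

\begin{theorem}\label{key}
If $(x,w)$ is doubly smooth, then $w$ has an almost magic word for $x$.
\end{theorem}

\begin{proof}
By Lemma~\ref{rank2} we may exclude type $G_2$. We use induction on $\ell(w)$, the case $w=e$ being trivial. If $w$ has a free left or right descent, we conclude by Lemmas~\ref{free}(iii) and~\ref{inherit}. So assume that $w\ne e$ has no free descent on either side. We will remove a carefully chosen left descent, and derive a contradiction from an almost magic word of the shorter element.

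\medskip\noindent\emph{Step 1: arrows between descents.}
Let $\cL$ be the set of simple roots in $I(w)$, and let $\cR$ be the set of $\theta\in I(w)$ such that $-w^{-1}\theta$ is simple. These nonempty sets index the left and right descents of $w$, and by assumption they lie in $S(x,w)$. Each $\theta\in\cR$ spans an extreme ray of the cone generated by $I(w)$, and $I(s_\theta w)=I(w)\setminus\{\theta\}$.

Let $\beta\in\cL$. Then $s_\beta w\ge x\neq e$, so by induction $s_\beta w$ has a nonempty almost magic word for $x$. Its last letter $r$ is a free right descent for $(x,s_\beta w)$. It is also a right descent of $w$, so $xr<x$ by assumption. Hence $x\not\le s_\beta wr$. Writing $wr=s_\theta w$, we obtain $\theta\in\cR$ with $\theta\to\beta$. In the same way, the first letter of an almost magic word of $s_\theta w$ shows that each $\theta\in\cR$ has an arrow to some element of $\cL$.

By Lemma~\ref{arrow}(i), the arrows between elements of $\cR$ orient some edges of the Dynkin diagram of the positive system $-w\Phi^+$. This diagram is a tree. So we can fix $\gamma_0\in\cR$ and $\alpha\in\cL$ such that
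\begin{equation}\label{sink}
\gamma_0\to\alpha,\qquad\text{and $\gamma_0$ has no arrow to an element of $\cR$.}
\end{equation}
In particular $\alpha\notin\cR$. Put $s=s_\alpha$ and $w'=sw$, and fix an almost magic word of $w'$ for $x$. From now on, $\prec$ and increasing products refer to this word.

\medskip\noindent\emph{Step 2: passing from $w$ to $w'$.}
Call $\theta\in\cR$ \emph{incoming} if $\theta\to\alpha$. For $\theta\in\cR$ and $\beta\in\cL\setminus\{\alpha\}$ put
\[
\theta'=\begin{cases}\theta&\text{if $\theta$ is incoming,}\\ s\theta&\text{otherwise,}\end{cases}
\qquad\qquad
\beta^*=\begin{cases}s\beta&\text{if $\alpha\to\beta$,}\\ \beta&\text{otherwise.}\end{cases}
\]
These roots lie in $I(w')=s(I(w)\setminus\{\alpha\})$. By the definition of an arrow and Lemma~\ref{arrow}(i), they lie in $S(x,w')$. Moreover $s\theta\in K(x,w')$ if $\theta$ is incoming, and $\beta\in K(x,w')$ if $\beta^*\ne\beta$. We claim that
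\begin{equation}\label{descend}
\theta\to\beta\text{ at }w\quad\Longrightarrow\quad\theta'\to\beta^*\text{ at }w'.
\end{equation}
Let $y=s_\beta s_\theta w$, so that $y\not\ge x$. It suffices to find $\rho\in I(y)$ with $s_{\beta^*}s_{\theta'}w'=s_\rho y$.
\begin{itemize}
\item If $\theta'=s\theta$ and $\beta^*=s\beta$, take $\rho=\alpha$. Indeed, $s_\beta\alpha$ is a nonnegative combination of $\alpha$ and $\beta$, so it lies in $I(w)\setminus\{\theta\}$.
\item If $\theta'=s\theta$ and $\beta^*=\beta$, take $\rho=s_\beta\alpha$. Then $y^{-1}\rho=(s_\theta w)^{-1}\alpha<0$.
\item If $\theta$ is incoming, then $\alpha\perp\beta$ by \eqref{tri}, so $\beta^*=\beta$. Take $\rho=s_\beta s_\theta\alpha$. This is a nonnegative combination of $\alpha,\theta,\beta$, and $y^{-1}\rho=w^{-1}\alpha<0$.
\end{itemize}

\medskip\noindent\emph{Step 3: unfolding.}
Nothing so far changes if roots are replaced by coroots, so we may assume that $\alpha$ is long. Then $\alpha$ is a simple root of $\widetilde\Phi$ fixed by $\sigma$. By Lemma~\ref{unfold}, the unfolded word of $w'$ is almost magic. So $(x,w')$ is smooth in $\widetilde W$, and the lemmas of the previous subsection apply to it. We do not need to know that $(x,w)$ is smooth in $\widetilde W$.

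For the rest of the proof, roots belong to $\widetilde\Phi$, apart from $\gamma_0$ and those which carry a bar. Let $\widetilde\cL$, $\widetilde\cR$, $\Gamma$ be the preimages of $\cL$, $\cR$, $\{\gamma_0\}$. Thus $\widetilde\cL$ and $\widetilde\cR$ index the descents of $w$ in $\widetilde W$. We call $\theta\in\widetilde\cR$ incoming if $\bar\theta$ is, and we define $\theta'$ and $\beta^*$ by the formulas of Step~2, with the cases decided by $\bar\theta$ and $\bar\beta$. Write $I'$, $N'$, $S'$, $K'$ for the subsets $I(w')$, $N(w')$, $S(x,w')$, $K(x,w')$ of $\widetilde\Phi$. Then $N'=\{\alpha\}\cup sN(w)$ and $\theta',\beta^*\in S'$. If $\beta^*\ne\beta$, then $\beta^*=\alpha+\beta$ and $\beta\in K'$. We record three facts.

\begin{enumerate}
\item[(P1)] If $\theta\in\widetilde\cR$ is incoming, then $(\theta,\alpha)=-1$, and $u(\theta+\alpha)>0$ for every increasing product $u$. This applies in particular to $\theta\in\Gamma$.
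\item[(P2)] For each $\beta\in\widetilde\cL\setminus\{\alpha\}$ there is $\theta\in\widetilde\cR$ with $\theta'\to\beta^*$ at $w'$.
\item[(P3)] No $\theta\in\widetilde\cR$ has a star decomposition $\theta=\alpha+\sum\zeta_i$ relative to $w$ in which all $\zeta_i$ are orthogonal to $\Gamma$.
\end{enumerate}

For (P1), we have $(\theta,\alpha)=(\bar\theta,\alpha)<0$ and $\theta+\alpha=s\theta\in K'$. Let $r$ be the reflection in the simple root $\alpha_r=-w^{-1}\theta=-w'^{-1}(\theta+\alpha)$. Then $x\not\le w'r$. By Lemma~\ref{magic} and the right-handed Lemma~\ref{free}(ii), $r$ is a right descent of $uw'$. This says that $uw'\alpha_r=-u(\theta+\alpha)$ is negative.

For (P2), Step~1 and \eqref{descend} give $\bar\theta\in\cR$ with $\bar\theta'\to\bar\beta^*$ in $W$. These two roots have negative inner product, so some lift $\theta$ satisfies $(\theta',\beta^*)=-1$. By Lemmas~\ref{arrow}(i) and~\ref{unfold} we have $\theta'+\beta^*\in K'$, and $\theta'\prec\beta^*$ by \eqref{order}. Lemma~\ref{arrow}(ii) and \eqref{order}, applied in $\widetilde W$, give $\theta'\to\beta^*$.

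For (P3), suppose that there is such a decomposition. Then $(\theta,\gamma)=-1$ for $\gamma\in\Gamma$, so $\theta\notin\Gamma$. Let $y=s_{\gamma_0}w$, which has an almost magic word by induction. In $W$, \eqref{sink} and Lemma~\ref{arrow}(i) give $\alpha\in K(x,y)$ and $\bar\theta,\,s_{\gamma_0}\alpha\in S(x,y)$. After unfolding, $(x,y)$ is smooth, $\alpha\in K(x,y)$, and both $\theta$ and $\alpha+\sum_{\gamma\in\Gamma}\gamma$ lie in $S(x,y)$. Since $I(y)=I(w)\setminus\Gamma$, the expression $\alpha+\sum\zeta_i+\sum_{\gamma\in\Gamma}\gamma$ is a star decomposition relative to $y$. This contradicts Lemma~\ref{meet}.

\medskip\noindent\emph{Step 4: an earliest root.}
Among the roots $\eta\in\widetilde\cR$ with $(\eta,\alpha)\le0$, choose the one for which $\eta'$ comes first. The elements of $\Gamma$ are among these roots, so
\begin{equation}\label{first}
\eta'\preceq\gamma\qquad\text{for all }\gamma\in\Gamma .
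\end{equation}

\smallskip\noindent\emph{Claim.} Let $\theta=\alpha+\zeta_1+\dots+\zeta_k$ be a star decomposition of $\theta\in\widetilde\cR$ relative to $w$, and assume that $s\theta\preceq\eta'$. Then $k=1$, and $\gamma-\zeta_1\in S'$ for some $\gamma\in\Gamma$.

\smallskip
By (P3) we may assume that $(\zeta_1,\gamma)\ne0$ for some $\gamma\in\Gamma$, and then $(\zeta_1,\gamma)=1$ by \eqref{tri}. Prefixing $s$ to our word gives a reduced word of $w$, in which $\alpha+\zeta_1$ comes no later than $\theta$. Hence
\[
\zeta_1=s(\alpha+\zeta_1)\preceq s\theta\preceq\eta'\preceq\gamma .
\]
The root $\xi=\gamma-\zeta_1$ is orthogonal to $\alpha$, so $w'^{-1}\xi=w^{-1}\gamma-w^{-1}\zeta_1<0$. If $\xi<0$, then $-\xi\in N'$, and \eqref{o2} gives $\gamma\prec\zeta_1$, which is false. So $\xi\in I'$. Then $\xi\in S'$ by Lemma~\ref{sum}, and $\gamma\prec\xi$ by \eqref{o1}. Also $s\theta\in S'$: otherwise $\theta$ is incoming, and $\theta'=\theta\prec\theta+\alpha=s\theta\preceq\eta'$ contradicts the choice of $\eta$. Thus $s_{s\theta}s_\xi$ is an increasing product, and by (P1) the root
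\[
s_{s\theta}s_\xi(\gamma+\alpha)=s_{s\theta}(s\zeta_1)=-s(\theta-\zeta_1)
\]
is positive. As $\theta-\zeta_1$ is a positive root, it equals $\alpha$. This proves the Claim.

By Lemma~\ref{star}, there is a star decomposition
\begin{equation}\label{eta}
\eta=\beta+\zeta_1+\dots+\zeta_k
\end{equation}
relative to $w$ with $\beta\in\widetilde\cL$. We show that $\beta\ne\alpha$. Otherwise $k=2-(\eta,\alpha)\ge2$. By the Claim $\eta'\ne s\eta$, so $\eta$ is incoming, $\eta\in S'$ and $k=3$. The roots $\zeta_i=s(\alpha+\zeta_i)$ and $\xi_i=\eta-\zeta_i=s\xi_i$ lie in $I'$, so $\xi_i\in S'$ by Lemma~\ref{sum}. Number them so that $\xi_1\prec\xi_2$. Then
\[
s_{\xi_1}s_{\xi_2}(\eta+\alpha)=s_{\xi_1}(\alpha+\zeta_2)=-\zeta_3,
\]
contrary to (P1).

\medskip\noindent\emph{Step 5: the arrows into $\beta^*$ start early.}
For the root $\beta$ of \eqref{eta} we prove:
\begin{equation}\label{Q}
\text{if $a\to\beta^*$ at $w'$, then $a\prec\eta'$;}\qquad\text{if $\beta^*\ne\beta$, then $\beta^*\preceq\eta'$.}
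\end{equation}
By \eqref{order}, both statements hold when $\beta^*\preceq\eta'$. This covers the case where $\eta$ is not incoming, because then $\beta^*\preceq s\beta\preceq s\eta=\eta'$ by \eqref{o2}, applied to $w'$ and to $w$.

Let $\eta$ be incoming, so that $\eta'=\eta$ and $(\eta,\alpha)=-1$. We have $(\beta,\alpha)\le0$. Also $(\zeta_i,\alpha)\le0$, because $\eta-\zeta_i$ is a positive root. So exactly one term of \eqref{eta} is not orthogonal to $\alpha$.

Suppose that this term is $\beta$. Then $\eta+\alpha=\beta+\alpha+\sum\zeta_i$ is a star decomposition relative to $w'$, and $\beta\preceq\eta$. If $\beta^*=\beta+\alpha$, then Lemma~\ref{meet} gives $\beta\in S'$, whereas $\beta\in K'$ in that case. So $\beta^*=\beta\preceq\eta'$.

Suppose instead that the term is $\epsilon=\zeta_1$. Then $\beta^*=\beta$, and we may assume that $\eta\prec\beta$. The expression $\xi=\beta+\zeta_2+\dots+\zeta_k$ is a star decomposition relative to $w'$, so $\eta\prec\beta\preceq\xi$. As $\eta=\epsilon+\xi$, it follows from \eqref{o2}, \eqref{o1} and Lemma~\ref{sum} that $\epsilon\in S'$ and $\epsilon\prec\eta\prec\beta$. There is no arrow $\beta\to\epsilon$, by \eqref{order}. There is no arrow $\epsilon\to\beta$, by Lemma~\ref{transport}, since $\epsilon+\xi\in S'$. Hence $\beta+\epsilon\in S'$ by Lemma~\ref{arrow}(ii). If $a\to\beta$, then Lemma~\ref{before} and \eqref{o2} give $a\prec\beta+\epsilon\preceq\eta$. This proves \eqref{Q}.

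\medskip\noindent\emph{Step 6: the contradiction.}
By (P2), there is $\theta\in\widetilde\cR$ with $\theta'\to\beta^*$. Then $\theta'\prec\eta'$ by \eqref{Q}, so $(\theta,\alpha)=1$ by the choice of $\eta$. The positive root $\zeta=\theta-\alpha$ lies in $N(w)$, as $\theta$ is not a sum of two elements of $I(w)$. Moreover $\theta$ is not incoming, so $\theta'=\zeta$. By the Claim there is $\gamma\in\Gamma$ with $\xi=\gamma-\zeta\in S'$.

If $\beta^*=\alpha+\beta$, then $\beta^*\ne\gamma$, since their inner products with $\alpha$ differ. So $\beta^*\prec\gamma$ by \eqref{Q} and \eqref{first}. But $s_{\beta^*}s_\gamma(\gamma+\alpha)=s_{\alpha+\beta}\alpha=-\beta$, contrary to (P1). Hence $\beta^*=\beta$, $\zeta\to\beta$ and $\zeta+\beta\in K'$.

Since $(\zeta,\beta)=(\zeta,\xi)=-1$, we have $(\beta,\xi)\ge0$ by \eqref{tri}. Suppose that $(\beta,\xi)>0$. As $\beta$ is simple, $\delta=\xi-\beta$ is zero or a positive root. Now $\gamma=(\zeta+\beta)+\delta$ lies in $S'$, so $\delta\ne0$, and $\delta\notin I'$ by Lemma~\ref{sum}. Thus $\xi=\beta+\delta$ is a star decomposition relative to $w'$ with $\delta\perp\zeta$. Lemma~\ref{transport} gives $\gamma=\zeta+\xi\in K'$, which is false.

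Therefore $\beta\perp\xi$, and $\xi,\zeta,\beta$ are the simple roots of a subsystem of type $A_3$. The pattern of $w'$ is its longest element, and $s_\beta s_\zeta\le s_\beta s_\xi s_\zeta s_\xi=s_\beta s_\gamma$ in its Bruhat order. So $s_\beta s_\gamma w'\le s_\beta s_\zeta w'$ by \eqref{pat}, and $\zeta\to\beta$ implies $\gamma\to\beta$ at $w'$. Now \eqref{Q} gives $\gamma\prec\eta'$, contradicting \eqref{first}.
\end{proof}

\subsection{Main theorem}
We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a reduced word $\fw$ of $w$. If $\Red(\fw,x)=\{J\}$, then $\Lambda^+$ and $\Lambda^-$ equal the complement of $J$, and so does $\Lambda$ by Lemma~\ref{magic}. Hence (A) and (B) hold. Either condition implies $c_{w,x}=E_J$ for some $J\in\Red(\fw,x)$, by Theorem~\ref{LLL}. Together with Proposition~\ref{single}, this shows that (b)--(e) are equivalent for each word $\fw$. Lemma~\ref{inherit} gives (b)$\Rightarrow$(a), and Theorem~\ref{key} gives (a)$\Rightarrow$(b).
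\end{proof}

\begin{cor}\label{greedy}
Starting from $x\le w$, choose any free left descent $s$, replace $(x,w)$ by $(\min(x,sx),sw)$, and repeat as long as possible. Whatever the choices, the process reaches $(e,e)$ if and only if the original pair is doubly smooth. In that case the chosen letters form a word for which $c_{w,x}=E_J$ and $C_{w,x}=F_J$, where $J$ is the set of steps at which $x$ changed.
\end{cor}

\begin{proof}
By Theorem~\ref{key} and Lemma~\ref{free}(iii), a doubly smooth pair with $w\ne e$ has a free left descent. Each step preserves double smoothness by Lemma~\ref{inherit}. Conversely, a process which reaches $(e,e)$ spells an almost magic word, by Lemma~\ref{free}(iii).
\end{proof}

\begin{exa}
In type $A_2$, with simple roots $a_1,a_2$ and simple reflections $\sigma_1,\sigma_2$, take $x=\sigma_1$ and $w=w_\circ$. The process gives the word $\sigma_2\sigma_1\sigma_2$, and
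\[
C_{w_\circ,\sigma_1}=\cU_{\sigma_2}\cM_{\sigma_1}\cU_{\sigma_2}(1)=1-v^2e^{-a_1-a_2}.
\]
\end{exa}

\section{Conjectures of Bump and Nakasuji}\label{sec-BN}

In this section $\Phi$ is simply laced. The Kazhdan--Lusztig polynomial $P_{w_\circ w,w_\circ x}$ equals $1$ if and only if $X^x$ is rationally smooth at $wB$ \cite{KL}. By Peterson's theorem \cite{CK}, this is equivalent to smoothness at $wB$. Part (ii) below is Conjecture~4 of \cite{BN}, in the numbering of the arXiv version. Part (i) gives Conjecture~3 for the pairs singled out in the abstract of that paper.

\begin{theorem}
Let $\Phi$ be of type $A$, $D$ or $E$.
\begin{enumerate}
\item[(i)] A pair $x\le w$ admits a word satisfying Condition {\rm(A)} if and only if $P_{w_\circ w,w_\circ x}=1$. In particular, $w$ then has a good word for $x$.
\item[(ii)] If $y<z$ and $P_{y,z}=1$, then there is a reflection $t$ with $t[y,z]=[y,z]$.
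\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{main}. For (ii), put $x=w_\circ z$ and $w=w_\circ y$. Take an almost magic word $s_1\cdots s_n$ of $w$, with subword $J$ for $x$. Let $i$ be the first position outside $J$, and $p=s_1\cdots s_{i-1}$. Repeated use of Lemma~\ref{free}(ii) and (iii) gives $[x,w]=p\,[p^{-1}x,p^{-1}w]$. The interval on the right is stable under $s_i$ by Lemma~\ref{free}(i). Since $[y,z]=w_\circ[x,w]$, we can take $t=w_\circ ps_ip^{-1}w_\circ$.
\end{proof}

Conjecture~3 of \cite{BN} is stated under the hypothesis $\#S(x,w)=\ell(w)-\ell(x)$. This follows from smoothness, but it is strictly weaker. The next example shows that neither this hypothesis nor the existence of a good word can replace (a) in Theorem~\ref{main}.

\begin{exa}\label{D4}
In type $D_4$, let $\sigma_2$ be the reflection in the central simple root $a_2$, let $p=\sigma_1\sigma_3\sigma_4$, and let $\theta$ be the highest root. Take $x=\sigma_2$ and $w=s_\theta=\sigma_2p\,\sigma_2p\,\sigma_2$. An element fails to lie above $\sigma_2$ exactly when it fixes $\theta$, so $K(x,w)=\{\theta\}$. Thus $\#S(x,w)=8=\ell(w)-\ell(x)$. The root $\theta$ belongs to the middle letter $\sigma_2$, so the displayed word is good for $x$. However,
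\[
\xi^x(w)=a_2+\theta+(\theta-a_2)=2\theta ,
\]
and the pair is singular by \eqref{kumar}. So no reduced word of $w$ satisfies (A) or (B), and $c_{w,x}\ne E_J$ for every reduced word $\fw$ and every $J\in\Red(\fw,x)$.
\end{exa}

\end{document}
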